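\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Solutions on and above the critical hyperbola]{Nodal solutions for Hamiltonian elliptic systems on and above the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the system $-\Delta u+u=|v|^{p-2}v$, $-\Delta v+v=|u|^{q-2}u$ has infinitely many exponentially decaying solutions in $\R^4$ at every point of the critical hyperbola with $3<p<4$. These solutions persist above the hyperbola and under small power weights. We also show that, in every dimension $n\ge4$, the Dirichlet problem for the Lane--Emden system in a ball has nontrivial solutions slightly above an arc of the hyperbola. Thus, even in the whole space and in the ball, the classical nonexistence theorems do not extend to solutions that change sign.
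\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Hamiltonian elliptic system
\be\label{system}
\left\{
\begin{array}{rcl}
-\Delta u+u&=&|x|^a|v|^{p-2}v\\
-\Delta v+v&=&|x|^b|u|^{q-2}u
\end{array}
\right.\qquad\hbox{in }\R^n
\ee
when the usual subcriticality condition
\be\label{subcritical}
\frac{n+a}{p}+\frac{n+b}{q}>n-2
\ee
fails. Our main result is the following:

\begin{thm}\label{main}
Let $n=4$, and assume that
$$\frac1p+\frac1q=\frac12,\qquad 3<p<4.$$
\begin{enumerate}
\item[(i)] For $a=b=0$, system \eqref{system} has a sequence of classical, exponentially decaying solutions $(u_k,v_k)$ with $\int|v_k|^p\to\infty$. Both components change sign.
\item[(ii)] For every integer $j$ there is $\eps_j>0$ such that \eqref{system}, with exponents $p',q'$ and weights $a,b\ge0$, has at least $j$ such solutions whenever $|p'-p|+|q'-q|+a+b<\eps_j$.
\end{enumerate}
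\end{thm}

To place this theorem in context, we recall what is known about \eqref{subcritical}. Below the critical hyperbola, T.~Bartsch and D.~G.~de Figueiredo \cite{BdF} found infinitely many radial solutions of \eqref{system} for $a=b=0$. P.~De N\'apoli, I.~Drelichman and R.~Dur\'an \cite{DDD} did the same for positive weights, assuming \eqref{subcritical} and some further restrictions. Condition \eqref{subcritical} is regarded as the natural one because exponentially decaying solutions satisfy the Pohozaev identity
\be\label{pohozaev}
2\int_{\R^n}uv=\Big(\frac{n+a}{p}+\frac{n+b}{q}-(n-2)\Big)\int_{\R^n}|x|^a|v|^p .
\ee
When \eqref{subcritical} fails, this rules out positive solutions. If $p=q$ and $a=b$ it rules out all nontrivial solutions, since testing the difference of the equations with $u-v$ gives $u=v$. In particular, Theorem \ref{main} is false at the endpoint $p=q=4$. For $p\ne q$, the theorem shows that \eqref{subcritical} is not necessary for the existence of infinitely many solutions, once radial symmetry is dropped. Part (ii) covers values of the parameters that satisfy all the hypotheses of \cite{DDD} except \eqref{subcritical}.

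\medskip

The same question arises for the Lane--Emden system in a bounded domain (see the survey \cite{BST}). E.~Mitidieri \cite{M} and R.~van der Vorst \cite{V} proved that, in a star-shaped domain, the Dirichlet problem has no positive solution on or above the critical hyperbola. M.~Calanchi and B.~Ruf \cite{CR} treated the weighted case. Their identities contain the boundary term $\int(x\cdot\nu)\,\partial_\nu u\,\partial_\nu v$, which has no evident sign for general solutions. We show that it can be negative in a ball:

\begin{thm}\label{ball}
Let $\Omega$ be the unit ball of $\R^n$, and assume that
\be\label{arc}
n\ge4,\qquad \frac1p+\frac1q=\frac{n-2}{n},\qquad \frac{2(n-1)}{n-2}<p<\frac{2n}{n-2}.
\ee
For every integer $j$ there is $\eps_j>0$ such that, for $0<\eps<\eps_j$, the supercritical problem
\be\label{dirichlet}
-\Delta u=|v|^{p-2}v,\quad -\Delta v=|u|^{q+\eps-2}u\ \hbox{ in }\Omega,\qquad u=v=0\ \hbox{ on }\partial\Omega
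\ee
has at least $j$ classical solutions, both of whose components change sign.
\end{thm}

By Pohozaev's theorem, nothing of this kind is possible for a single equation. The earlier existence results on or above the hyperbola that we know of concern problems in which this obstruction is absent. They include domains with a small hole \cite{JK}, Neumann conditions \cite{GP}, variable coefficients \cite{GLP} and perturbations of Brezis--Nirenberg type \cite{GX}. They also include the scale invariant system in $\R^n$, for which nodal solutions were found by M.~Clapp and A.~Salda\~na \cite{CS} and by Y.~Guo, S.~Kim, A.~Pistoia and S.~Yan \cite{GKPY}.

\medskip

Our solutions are sums of positive and negative bubbles. Seen from far away, a bubble of size $\delta$ is a point source of strength $\delta^{n/p}$ for $u$, and of strength $\delta^{n/q}$ for $v$. Since $p<q$, a few positive bubbles can dominate $u$ while very many smaller negative ones dominate $v$. Then $uv<0$ away from the bubbles, as the Pohozaev identities require. To hold such a configuration in equilibrium, we put the positive bubbles on one circle, and the negative ones on a large bundle of circles orthogonal to it.

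Several ingredients come from earlier work. The use of the number of bubbles as a large parameter is due to J.~Wei and S.~Yan \cite{WY}. Exponentially small bubbles in dimension four appear in \cite{VW}, and bubbles on linked circles appear in \cite{dPMPP} for the Yamabe equation. Local Pohozaev identities are used to compute reduced equations in \cite{PWY}. A reduction for Lane--Emden systems with a fixed number of bubbles is carried out in \cite{KP}.

\medskip

In Section \ref{reduction} we reduce both problems to finite dimensions, uniformly in the number of bubbles. The circles of the bundle are not related by any symmetry, and we locate them by means of a critical point theorem, proved in Section \ref{abstract}. In Section \ref{proofs} we check its hypotheses and complete the proofs.

Our method does not cover $n=3$, the range $p\le 2(n-1)/(n-2)$, problem \eqref{system} for $n\ge5$, or problem \eqref{dirichlet} for $\eps=0$.

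\section{A reduction theorem for many bubbles}\label{reduction}

From now on we assume \eqref{arc}, which for $n=4$ is the hypothesis of Theorem \ref{main}. We put $\alpha=n/q$ and $\beta=n/p$, so that
\be\label{exponents}
\alpha+\beta=n-2,\quad \beta(p-1)=\alpha+2,\quad \alpha(q-1)=\beta+2,\quad \frac1{n-2}<\frac\alpha\beta<1 .
\ee
We write $\jy=1+|y|$, and $\Gamma(x)=c_n|x|^{2-n}$ is the fundamental solution of $-\Delta$. We shall use the following known facts: existence is from \cite[Corollary I.2]{L}, the decay is from \cite[Theorem 2]{HV}, and nondegeneracy is from \cite{FKP}.

\begin{thm}\label{bubble}
The system $-\Delta U=V^{p-1}$, $-\Delta V=U^{q-1}$ has a positive radial solution in $\R^n$ with $U,V\asymp\jy^{2-n}$ and with the following property. Let
$$D_0U=y\cdot\nabla U+\alpha U,\quad D_0V=y\cdot\nabla V+\beta V,\quad D_l=\partial_{y_l}\quad(1\le l\le n).$$
Then every solution of $-\Delta\varphi=(p-1)V^{p-2}\psi$, $-\Delta\psi=(q-1)U^{q-2}\varphi$ that tends to zero at infinity is a linear combination of the pairs $(D_lU,D_lV)$, $0\le l\le n$.
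\end{thm}

The numbers $A=\int V^{p-1}$, $B=\int U^{q-1}$ and $S=\int V^p=\int U^q$ are finite. We treat together the problems $Lu=|v|^{p-2}v$, $Lv=|u|^{q+\eps-2}u$ in two cases:
\begin{enumerate}
\item[(W)] $\Omega=\R^4$, $L=-\Delta+1$, $\eps=0$;
\item[(B)] $\Omega$ is the unit ball of $\R^n$, $L=-\Delta$ with Dirichlet conditions, $\eps>0$.
\end{enumerate}
Let $G(x,x')=\Gamma(x-x')-H(x,x')$ be the Green function, so that $0\le H\le\Gamma$. In case (B),
$$H(x,x')=c_n(1-2x\cdot x'+|x|^2|x'|^2)^{(2-n)/2}.$$
In case (W), with $r=|x-x'|$ and in terms of modified Bessel functions,
\be\label{bessel}
G=\frac{K_1(r)}{4\pi^2r},\qquad r\,\partial_rG+2G=-\frac{K_0(r)}{4\pi^2}.
\ee
We also write $G$ for the operator with this kernel.

\begin{defn}
Fix $N$ and signs $e_1,\dots,e_N\in\{\pm1\}$. For $\xi=(\delta_i,x_i)_{i\le N}\in((0,\infty)\times\R^n)^N$ put $d=\max\delta_i$. Given $\tau,d_0>0$, we call $\xi$ \emph{admissible} if
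$$d<d_0,\quad \eps<d,\quad N<d^{-\tau},\quad \delta_i>d^{1+\tau},\quad |x_i|<\tfrac12,\quad |x_i-x_j|>d^{\tau}\ \ (i\ne j).$$
\end{defn}

\begin{thm}\label{red}
There are positive constants $\sigma,\tau,d_0,c_*,C$, depending only on $n$, $p$ and the case considered, and a $C^1$ function $J$ on the set of admissible $\xi$, with the following properties.
\begin{enumerate}
\item[(i)] $J$ is invariant under $O(n)$ and under permutations of indices that preserve the signs.
\item[(ii)] A critical point of $J$ yields a classical solution with $e_iu(x_i)>0$, $e_iv(x_i)>0$ and $\frac12NS<\int|v|^p<2NS$. In case (W) it decays exponentially.
\item[(iii)] Let
$$\Psi(\xi)=-\sum_{i\ne j}e_ie_j\,\delta_i^\beta\delta_j^\alpha\,G(x_i,x_j)+\sum_i\Sigma_i,$$
where $\Sigma_i=\frac{1}{8\pi^2}\delta_i^2\log(c_*/\delta_i)$ in case (W), and $\Sigma_i=\delta_i^{n-2}H(x_i,x_i)+c_*\eps\log\delta_i$ in case (B). Then
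$$|\delta_i\partial_{\delta_i}(J-\Psi)|+|\nabla_{x_i}(J-\Psi)|\le Cd^{\sigma}(d^{n-2}+\eps).$$
\item[(iv)] In case (W), let $\mathcal K$ be a compact set of admissible $\xi$. For $(p',q',a,b)$ close to $(p,q,0,0)$, with $a,b\ge0$, there is a $C^1$ function $J'$ near $\mathcal K$ which satisfies (i) and (ii) for system \eqref{system} with these parameters. Moreover, $J'\to J$ in $C^1(\mathcal K)$ as $(p',q',a,b)\to(p,q,0,0)$.
\end{enumerate}
\end{thm}

In the proof, the exponent $\sigma=\sigma(n,p)>0$ may decrease from line to line. The number $\tau$ is chosen afterwards, so small that the factors $d^{-C\tau}$ that appear are absorbed by $d^\sigma$. The number $d_0$ is chosen last.

By \eqref{arc} we can fix $\gamma<n-2$ with $\gamma p>2n-2$, and then $\mu$ with $n<\mu<\gamma(p-1)$. Let $\Omega_i$ be the set of points of $\Omega$ whose nearest centre is $x_i$. The set $Y_i=(\Omega_i-x_i)/\delta_i$ contains the ball $\{|y|<d^{\tau-1}/2\}$. For functions $u,v$ and sources $f,g$ on $\Omega$ we define, on $Y_i$,
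$$(u^i,v^i,f^i,g^i)(y)=e_i\,(\delta_i^\alpha u,\ \delta_i^\beta v,\ \delta_i^{\alpha+2}f,\ \delta_i^{\beta+2}g)(x_i+\delta_iy).$$
The next lemma says that the cells $\Omega_i$ almost decouple.

\begin{lemma}\label{decouple}
If $|f^j|\le\jy^{-\mu}$ on $Y_j$ for all $j$, and $u=Gf$, then
$$|u^i-\Gamma*(1_{Y_i}f^i)|\le Cd^\sigma\jy^{-\gamma}\quad\hbox{on }Y_i.$$
The same holds for $g$ and $v=Gg$.
\end{lemma}

\begin{proof}
We use that $|y|^{-\gamma'}*\jy^{-\mu'}\le C\jy^{-\gamma'}$ for $0<\gamma'<n<\mu'$. Let $x=x_i+\delta_iy\in\Omega_i$. A cell $\Omega_j$ with $j\neq i$ contributes at most $C\delta_i^\alpha\delta_j^\beta|x-x_j|^{2-n}$ to $|u^i(y)|$. Since $2|x-x_j|\ge\max(\delta_i\jy,d^\tau)$, the sum of these contributions is at most $Cd^{n-2-\gamma-C\tau}\jy^{-\gamma}$.

It remains to bound the effect of $H$ on $1_{\Omega_i}f$. We have $H\le C|x-x'|^{-\gamma}$ in case (W), and also in case (B) if $|x'|\le3/4$. After rescaling this gives $C\delta_i^{n-2-\gamma}\jy^{-\gamma}$. On the part $|x'|>3/4$ in case (B) we have $|f^i|\le Cd^\sigma\jy^{-(\mu+n)/2}$, and there we use $H\le\Gamma$. For $g$, exchange $\alpha$ and $\beta$.
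\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
\emph{Step 1: the linear problem for one bubble.} Choose $Z_0,\dots,Z_n\in C_c^\infty(\{|y|<1\})$ such that the matrix $(\int Z_lD_{l'}V)$ is the identity. We take $Z_0$ radial, and $Z_l=y_lZ(|y|)$ for $l\ge1$. On triples with $\jy^\gamma(\varphi,\psi)\in L^\infty(\R^n)$ and $c\in\R^{n+1}$, define
$$\mathcal L(\varphi,\psi,c)=\Big(\varphi-\Gamma*F_1,\ \ \psi-\Gamma*F_2,\ \ \big(\textstyle\int Z_l\psi\big)_l\Big),$$
where $F_1=(p-1)V^{p-2}\psi+\sum c_lZ_l$ and $F_2=(q-1)U^{q-2}\varphi$. The convolutions are bounded in $C^1$ and decay like $\jy^{2-n}$, so $\mathcal L$ is a compact perturbation of the identity. If $\mathcal L(\varphi,\psi,c)=0$, the symmetry of $\Gamma$ and the equations for $(D_lU,D_lV)$ give
$$\int F_1D_lV=\int(q-1)U^{q-2}\varphi\,D_lU=\int(p-1)V^{p-2}\psi\,D_lV .$$
Hence $c=0$. Theorem \ref{bubble} and the conditions $\int Z_l\psi=0$ then give $\varphi=\psi=0$. Thus $\mathcal L$ is invertible.

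Multiplying $F_1,F_2$ by $1_{Y_i}$ changes $\mathcal L$ by $O(d^\sigma)$ in norm. The new operator is block triangular with respect to $Y_i$ and its complement, and the diagonal block of the complement is the identity. Therefore the other diagonal block $\mathcal L_i$, which acts on $c$ and on functions on $Y_i$, has a uniformly bounded inverse.

\medskip
\emph{Step 2: the nonlinear problem with multipliers.} Put
$$Z_{il}(x)=e_i\delta_i^{-\alpha-2}Z_l\Big(\frac{x-x_i}{\delta_i}\Big),\quad f=|v|^{p-2}v+\sum_{i,l}c_{il}Z_{il},\quad g=|u|^{q+\eps-2}u,$$
and consider the map
$$\mathcal F(u,v,c)=\Big(u-Gf,\ \ v-Gg,\ \ \big(\textstyle\int Z_{il}v-\int Z_lV\big)_{i,l}\Big)$$
in the norm
$$\|(u,v,c)\|_\xi=\max_i\big\|\jy^\gamma(u^i,v^i)\big\|_{L^\infty(Y_i)}+\max_{i,l}|c_{il}|.$$
By \eqref{exponents} we have $\int Z_{il}v=\int Z_lv^i$ and
$$f^i=|v^i|^{p-2}v^i+\sum_lc_{il}Z_l,\qquad g^i=\delta_i^{-\alpha\eps}|u^i|^{q+\eps-2}u^i,$$
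where $\delta_i^{-\alpha\eps}=1+O(d^{1/2})$.

Let $\omega^0_\xi$ be the triple with $(u^i,v^i)=(U,V)$ on each $Y_i$ and $c=0$. Lemma \ref{decouple} shows that $\|\mathcal F(\omega^0_\xi)\|_\xi\le Cd^\sigma$, and that $D\mathcal F(\omega^0_\xi)$ differs from $\bigoplus\mathcal L_i$ by $O(d^\sigma)$. It also shows that $D\mathcal F$ is H\"older continuous on bounded sets, with exponent $\min(1,p-2)$ and a uniform constant. By the contraction principle there is a uniform $r_0>0$ such that $\mathcal F$ has exactly one zero $\omega_\xi=(u,v,c)$ within distance $r_0$ of $\omega^0_\xi$. Moreover, $D\mathcal F(\omega_\xi)$ is invertible and
\be\label{close}
\|\omega_\xi-\omega^0_\xi\|_\xi\le Cd^\sigma .
\ee
By elliptic regularity $u,v\in C^2$.

We claim that $\omega_\xi$ is a $C^1$ function of $\xi$. The norms $\|\cdot\|_\xi$ are locally uniformly equivalent to the fixed norm $\|\langle x\rangle^\gamma(u,v)\|_\infty+|c|$, and $\mathcal F$ depends on $\xi$ only through the smooth functions $Z_{il}$. So the implicit function theorem gives a $C^1$ branch of zeros through $\omega_\xi$. To identify it with $\omega_{\xi'}$, it suffices to check that $\|\omega_\xi-\omega^0_{\xi'}\|_{\xi'}<r_0/2$ for $\xi'$ near $\xi$. At the points that do not change cell this follows from \eqref{close}. A point that changes cell is at distance at least $d^\tau/4$ from all the centres. There the two weights differ by a factor at most $Cd^{-C\tau}$, and $\jy^\gamma(U+V)\le Cd^\sigma$, so that \eqref{close} applies again.

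\medskip
\emph{Step 3: the reduced function.} Evaluating at $\omega_\xi$, we set
$$J(\xi)=\frac1{AB}\int_\Omega\Big(fv-\frac{|v|^p}{p}-\frac{|u|^{q+\eps}}{q+\eps}\Big).$$
Property (i) follows from the uniqueness of $\omega_\xi$. Let a dot denote a derivative in $\xi$. We have $\int\dot fv=\int g\dot u$ by the symmetry of $G$, and $\int Z_{il}v$ is constant. Hence $AB\dot J=-\sum c_{il}\int\dot Z_{il}v$. Let $D_{il}$ be the operators $D_l$ centred at $x_i$; for instance $D_{i0}v=(x-x_i)\cdot\nabla v+\beta v$. Integrating by parts, we get
\be\label{gradient}
AB\,\delta_i\partial_{\delta_i}J=-R_{i0},\quad AB\,\nabla_{x_i}J=-(R_{il})_{l\ge1},\quad R_{il}=\sum_{l'}c_{il'}\int Z_{il'}D_{il}v .
\ee
By \eqref{close} and an integration by parts, the matrix $(\int Z_{l'}D_lv^i)$ is close to the identity. Therefore $c=0$ at a critical point of $J$, and $(u,v)$ is a solution. In case (W), $|u|+|v|$ tends to zero and is a subsolution of $-\Delta+\frac12$ outside a ball, so it decays exponentially. The rest of (ii) follows from \eqref{close}.

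\medskip
\emph{Step 4: proof of (iii).} Let $B_i=B(x_i,d^\tau/4)$, $f_i=1_{B_i}f$ and $f_*=f-\sum f_i$, and define $g_i,g_*$ in the same way. Then
\be\label{local}
R_{il}=\int\big(f_iD_{il}v+g_iD_{il}u\big)-\int_{B_i}\big(|v|^{p-2}v\,D_{il}v+|u|^{q+\eps-2}u\,D_{il}u\big).
\ee
On $\partial B_i$ we have $|v|^p+|u|^{q+\eps}\le Cd^{\gamma p-n-C\tau}\le Cd^{n-2+\sigma}$. By the divergence theorem, the last integral in \eqref{local} is $O(d^{n-2+\sigma})$ for $l\ge1$. For $l=0$ it equals, up to the same error,
$$\Big(\frac nq-\frac n{q+\eps}\Big)\int_{B_i}|u|^{q+\eps}=\frac{nS}{q^2}\,\eps+O(\eps d^\sigma).$$
This accounts for the term $c_*\eps\log\delta_i$ in case (B), with $c_*=nS/(q^2AB)$.

In the first integral of \eqref{local} we substitute $u=\sum Gf_j+Gf_*$ and $v=\sum Gg_j+Gg_*$. By \eqref{close},
$$\int f_i=e_iA\delta_i^\beta+O(d^{\beta+\sigma}),\quad \int|f_i|\le Cd^\beta,\quad \int|x-x_i||f_i|+\|f_*\|_\infty\le Cd^{\beta+\sigma},$$
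and the same holds for $g$, with $B,\alpha$ in place of $A,\beta$. So $f_*$ and $g_*$ contribute $O(d^{n-2+\sigma})$. For $j\ne i$, the kernel $G$ is $O(d^{-C\tau})$ in $C^2(B_i\times B_j)$, and we may replace $f_i,g_i,f_j,g_j$ by point masses. The contribution of the index $j$ is thus the derivative $\delta_i\partial_{\delta_i}$ (if $l=0$) or $\partial_{x_{il}}$ (if $l\ge1$) of
$$AB\,e_ie_j(\delta_i^\beta\delta_j^\alpha+\delta_i^\alpha\delta_j^\beta)\,G(x_i,x_j).$$
The errors, summed over $j$, are $O(d^{n-2+\sigma})$. In case (B), the kernel $-H$ on $B_i\times B_i$ gives in the same way the derivatives of $-AB\delta_i^{n-2}H(x_i,x_i)$.

There remains the term $j=i$ with a radial kernel $G_0(x-x')$, where $G_0=\Gamma$ in case (B) and $G_0=G$ in case (W). For $l\ge1$ it vanishes, since $\nabla G_0$ is odd. For $l=0$ it equals
$$\iint f_i(x)g_i(x')\,\big[r\partial_rG_0+(n-2)G_0\big]\,dx\,dx',\qquad r=|x-x'|.$$
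This is zero in case (B). In case (W), we use \eqref{bessel}, \eqref{close} and $K_0(r)=-\log r+\hbox{const}+O(r)$ to see that it equals
$$-\frac{AB}{4\pi^2}\,\delta_i^2\Big(\log\frac1{\delta_i}+C_0\Big)+O(d^{2+\sigma}),$$
where $C_0$ depends only on $U,V$. Taking $c_*=e^{C_0+1/2}$ and recalling \eqref{gradient}, we obtain (iii).

\medskip
\emph{Step 5: proof of (iv).} Keep the functions $Z_{il}$, and replace the two powers in $f,g$ by $|x|^a|v|^{p'-2}v$ and $|x|^b|u|^{q'-2}u$, modifying $J$ accordingly. As the parameters tend to $(p,q,0,0)$, the new sources and their linearizations converge to the old ones, uniformly on bounded sets. The convergence is in $L^3$ on the unit ball, and in $L^\infty$ with weight $\langle x\rangle^\mu$ outside it. Hence $\mathcal F$ converges in $C^1$ for the fixed norm of Step 2. The implicit function theorem gives locally unique zeros, which are $C^1$ in $\xi$ and converge to $\omega_\xi$ uniformly near $\mathcal K$. Step 3 applies to them, because $|x|^a|v|^{p'-2}$ and $|x|^b|u|^{q'-2}$ still vanish at infinity. Formula \eqref{gradient} gives the convergence of $J'$ in $C^1$.
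\end{proof}

\section{A finite-dimensional critical point theorem}\label{abstract}

The critical points that we look for are minima in one variable and maxima in all the others. We detect them with an elementary linking lemma.

\begin{lemma}\label{link}
Let $D$ be a compact subset of a Euclidean space, $P_0\in D$ and $T=[-\nu_0,\nu_0]$. Let $I(P,\nu)$ be of class $C^1$ near $D\times T$. If
$$\pm\partial_\nu I>0\ \hbox{ on }D\times\{\pm\nu_0\},\qquad \max_{\partial D\times T}I<\min_TI(P_0,\cdot),$$
then $I$ has a critical point in $D\times T$.
\end{lemma}

\begin{proof}
Otherwise there is a smooth vector field near $D\times T$ along which $I$ has a positive derivative, and which equals $\pm\partial_\nu$ near $D\times\{\pm\nu_0\}$. A trajectory starting on $\{P_0\}\times T$ cannot reach $\partial D\times T$. So it reaches one of the two faces in finite time, and crosses it transversally. This splits $T$ into two disjoint, nonempty, relatively open sets, which is impossible.
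\end{proof}

Let $s\in\R$, let $w$ range over a fixed Euclidean space (possibly $\{0\}$), and write $z=(t,y)\in\R\times\R^{n-3}$. For $P=(w,z_1,\dots,z_M)$ we consider the functions
\be\label{meanfield}
\begin{gathered}
\Phi_k(s,P)=\frac1M\sum_ih_k(s,w,z_i)-\mathcal W_k(s,P),\\
\mathcal W_k(s,P)=\frac1M\sum_{i\ne j}W_k(s,w,z_i,z_j).
\end{gathered}
\ee
Here $k\to\infty$, the number $M$ depends on $k$, and $h_k$ is smooth. We make the following assumptions in a fixed neighbourhood of a point $(s_*,w_*,z_*)$:
\begin{enumerate}
\item[$(H_1)$] $h_k\to h$ in $C^2$. The point $(s_*,w_*,z_*)$ is critical for $h$, with value $h_*$. At this point $\partial_s^2h>0$, and the Hessian in $(w,z)$ is negative definite.
\item[$(H_2)$] $M\to\infty$, and $m=m(k)\to\infty$ satisfies $Mm^{3-n}\log m\to0$.
\item[$(H_3)$] $W_k(s,w,z,z')$ is smooth for $y\ne y'$ and, with $R=m|y-y'|$,
$$C^{-1}R^{2-n}\le W_k\le C(R^{2-n}+R^{3-n}),\qquad |\partial_sW_k|+|\partial_s^2W_k|\le CW_k.$$
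\end{enumerate}

\begin{thm}\label{box}
Assume $(H_1)$--$(H_3)$. For every sufficiently small $r>0$ there is $c>0$ such that, for large $k$, the following holds. There are a compact set $D$, on which
$$|w-w_*|\le r,\qquad|z_i-z_*|\le r,\qquad|y_i-y_j|\ge\frac c{mM}\quad(i\neq j),$$
a point $P_0\in D$, a smooth function $s(P)$ near $D$, and an interval $T=[-\nu_0,\nu_0]$, such that $\tilde\Phi(P,\nu)=\Phi_k(s(P)+\nu,P)$ and $\phi=\min_T\tilde\Phi(P_0,\cdot)$ satisfy
\be\label{margins}
\max_{\partial D\times T}\tilde\Phi\le\phi-\frac cM,\quad \max_{D\times T}\tilde\Phi\le\phi+\frac cM,\quad \pm\partial_\nu\tilde\Phi\ge\frac cM\ \hbox{ on }D\times\{\pm\nu_0\}.
\ee
Moreover, $|s(P)+\nu-s_*|+|\tilde\Phi-h_*|+|\partial_\nu\tilde\Phi|\le Cr$ on $D\times T$, with $C$ independent of $r$ and $k$.
\end{thm}

\begin{proof}
Let $D$ be the set defined by $|w-w_*|\le r$, $|z_i-z_*|\le r$ and $\mathcal W_k(s_*,P)\le r$. The lower bound in $(H_3)$ gives the separation of the $y_i$, so $D$ is compact. By $(H_3)$, $\mathcal W_k$ and its first two derivatives in $s$ are $O(r)$ for $P\in D$ and $s$ in a fixed interval around $s_*$. If this interval and $r$ are small, we have there $c_0\le\partial_s^2\Phi_k\le C_1$ for large $k$, with $c_0>0$. We may also assume that
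\be\label{concave}
h(s_*,w,z)\le h_*-c_0(|w-w_*|^2+|z-z_*|^2),\qquad c_0\le1.
\ee
Since $\partial_s\Phi_k(s_*,P)=O(r)$, the function $\Phi_k(\cdot,P)$ has a unique minimum point $s(P)=s_*+O(r)$ in that interval, and it depends smoothly on $P$. Put
$$\Theta(P)=\Phi_k(s(P),P),\qquad \mathcal E(P)=|w-w_*|^2+\frac1M\sum_i|z_i-z_*|^2+\mathcal W_k(s_*,P).$$
By \eqref{concave},
\be\label{upper}
\Theta(P)\le\Phi_k(s_*,P)\le h_*-c_0\mathcal E(P)+o(1).
\ee
On the other hand, if $\mathcal E(P)=o(1)$, then $s(P)=s_*+o(1)$ and $\Theta(P)=h_*+o(1)$.

\medskip
\emph{Inserting a point.} We claim that, given any $M$ or fewer points $z_j$ with $|z_j-z_*|\le r$, there is a point $z$ such that
\be\label{insert}
|z-z_*|=o(1),\qquad \sum_j\big(W_k(s,w,z,z_j)+W_k(s,w,z_j,z)\big)=o(1),
\ee
uniformly in $s$, $w$ and the $z_j$. Indeed, put $b_k=Mm^{3-n}\log m$. Take the ball of $\R^{n-3}$ centred at $y_*$ with volume $b_k^{1/2}$, and remove from it the balls $B(y_j,1/m)$, whose total volume is $O(b_k)$. On the remaining set, the sum in \eqref{insert} is at most $C\sum_j(m|y-y_j|)^{3-n}$. The integral of this function over that set is $O(b_k)$, so it is $O(b_k^{1/2})$ at some point $y$. We take $z=(t_*,y)$.

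Inserting $M$ points one after another, with $w=w_*$, we get $P\in D$ with $\mathcal E(P)=o(1)$. Therefore a maximum point $P_0$ of $\Theta$ on $D$ satisfies $\Theta(P_0)\ge h_*-o(1)$.

\medskip
\emph{The boundary of $D$.} Suppose that $P\in\partial D$ and $\Theta(P)\ge\Theta(P_0)-1/M$. Then $\mathcal E(P)=o(1)$ by \eqref{upper}, so that necessarily $|z_i-z_*|=r$ for some $i$. Remove $z_i$ and insert a point $z$ as in \eqref{insert}. The new configuration $P'$ has $\mathcal E(P')=o(1)$. Thus $P'\in D$ and $s'=s(P')=s_*+o(1)$. By \eqref{insert} and \eqref{concave},
\begin{align*}
\Theta(P')=\Phi_k(s',P')&\ge\Phi_k(s',P)+\frac{h_k(s',w,z)-h_k(s',w,z_i)-o(1)}{M}\\
&\ge\Theta(P)+\frac{c_0r^2-o(1)}{M}.
\end{align*}
It follows that $\max_{\partial D}\Theta\le\Theta(P_0)-2c/M$, with $c=c_0r^2/4$.

Finally, let $\nu_0=(c/(C_1M))^{1/2}$. Then $\phi=\Theta(P_0)$, and $\Theta\le\tilde\Phi\le\Theta+c/M$ on $D\times T$. On the two faces, $\pm\partial_\nu\tilde\Phi\ge c_0\nu_0\ge c/M$ for large $k$. This proves \eqref{margins}. The last assertion holds because $s(P)=s_*+O(r)$ and $\nu_0\to0$.
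\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{The Configurations}

Put $\theta=\alpha/(n-2)$ and
$$\Lambda_k=\sum_{j=1}^{k-1}c_n\Big(2\sin\frac{\pi j}k\Big)^{2-n}\asymp k^{n-2}.$$
Let $K>0$ be a constant, to be chosen in Lemma \ref{geoW} or Lemma \ref{geoB}. Let $m=k^{j_0}$, and define $M$ and $\eta$ by
$$M=\Big\lfloor\frac{K^{1/(1-\theta)}\Lambda_k}{m}\Big(\frac{\Lambda_m}{k}\Big)^{\alpha/\beta}\Big\rfloor,\qquad Mm\Lambda_m\,\eta^{n-2}=k\Lambda_k .$$
Then $M\asymp k^{n-2-\alpha/\beta}\,m^{(n-2)\alpha/\beta-1}$. By \eqref{exponents}, the exponent of $m$ lies strictly between $0$ and $n-3$. This is the point where $p\ne q$ is used. We can therefore fix an integer $j_0\ge3$ so large that, as $k\to\infty$,
\be\label{sizes}
\frac M{k^2}\to\infty,\qquad Mm^{3-n}\log m\to0,\qquad \eta\to0,\qquad \frac{Mm\,\eta^\alpha}{\Lambda_k}\to K .
\ee
In particular $(H_2)$ holds.

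Write $\R^n=\mathbb C\times\mathbb C\times\R^{n-4}$. We place $N=k+Mm$ bubbles as follows:
\begin{itemize}
\item $k$ positive bubbles of size $\delta$ at the points $s\,(e^{2\pi\mathrm i j/k},0,\zeta_0)$;
\item for each $i=1,\dots,M$, $m$ negative bubbles of size $\eta e^{t_i}\delta$ at the points $s\,(0,\rho_ie^{2\pi\mathrm i j/m},\zeta_i)$.
\end{itemize}
We set $y_i=(\rho_i,\zeta_i)$ and $z_i=(t_i,y_i)$. For $n=4$ the variables $\zeta_0,\zeta_i$ are absent.

The product of the dihedral groups of the regular $k$-gon and $m$-gon acts on the two factors $\mathbb C$, and permutes the labels of the bubbles accordingly. Our configurations form an open subset of the fixed point set of this action on $\xi$. The gradient of an invariant function at a fixed point is itself fixed. So, by Theorem \ref{red} (i), it is enough to find admissible critical points of $J$ within this family.

Let $\Psi_0$ denote $\Psi$ without its logarithmic terms, and put $X=k\Lambda_k\delta^{n-2}$. The Green function between a positive centre and a centre of the $i$-th negative polygon does not depend on which two centres are chosen. We call it $\mathcal G(s,\zeta_0,y_i)$.

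\begin{lemma}\label{expansion}
The function $\Psi_0/X$ has the form \eqref{meanfield}, with $w=\zeta_0$. On compact sets of parameters where $s,\rho>0$ and the centres lie in $\{|x|<1/2\}$, condition $(H_3)$ holds, and the functions $h_k$ converge in $C^2$ to
$$h^0=-s^{2-n}-e^{(n-2)t}(s\rho)^{2-n}+Ke^{\alpha t}\,\mathcal G(s,\zeta_0,y).$$
\end{lemma}

\begin{proof}
The kernel $\Gamma$ within the positive polygon contributes $-s^{2-n}$ to $\Psi_0/X$. Within the $i$-th negative polygon it contributes $-M^{-1}e^{(n-2)t_i}(s\rho_i)^{2-n}$. The corresponding terms with $H$ change $h_k$ by $O(k\log k/\Lambda_k+m\log m/\Lambda_m)=o(1)$ in $C^2$. Indeed, $H$ is smooth in case (B), and $(r\partial_r)^jH=O(1+|\log r|)$ for $j\le2$ in case (W). The interaction of the positive polygon with the $i$-th negative one is
$$\frac1M\cdot\frac{Mm\eta^\alpha}{\Lambda_k}\big(e^{\alpha t_i}+\eta^{\beta-\alpha}e^{\beta t_i}\big)\,\mathcal G(s,\zeta_0,y_i).$$
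By \eqref{sizes}, $h_k\to h^0$.

The remaining terms are interactions between different negative polygons. They give
$$W_k=e^{\beta t+\alpha t'}\Lambda_m^{-1}\sum_{j=0}^{m-1}G(x_0,x'_j),$$
where $x_0$ is a vertex of the first polygon and the $x'_j$ are the vertices of the second. Here
$$|x_0-x_j'|^2=s^2\big(|y-y'|^2+4\rho\rho'\sin^2(\pi j/m)\big).$$
Each term $G(x_0,x_j')$ is comparable to $|x_0-x_j'|^{2-n}$, and its first two derivatives in $s$ are bounded by a multiple of the same quantity. The sum therefore lies between $C^{-1}|y-y'|^{2-n}$ and $C(|y-y'|^{2-n}+m|y-y'|^{3-n})$. This gives $(H_3)$.
\end{proof}

\subsection{The Geometry of the Limit Function}

We now check $(H_1)$. We shall use that $\rho^\alpha(1+\rho^2)^{(2-n)/2}$ has a nondegenerate maximum at $\rho_0=(\alpha/\beta)^{1/2}<1$.

\begin{lemma}\label{geoW}
In case (W) there is $K>0$ such that $h=h^0$ has a critical point as in $(H_1)$, with $s_*<1/4$, $\rho_*<1$ and $h_*<0$.
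\end{lemma}

\begin{proof}
Here $\mathcal G$ is the kernel \eqref{bessel} at $r=s\sqrt{1+\rho^2}$. Put $F(s,\rho)=s^2\rho^\alpha\mathcal G$. By \eqref{bessel}, $F_s<0$. As $s\to0$, $F$ tends to $c_4\rho^\alpha/(1+\rho^2)$ locally in $C^2$. So we can fix a small $s_*>0$ for which $F(s_*,\cdot)$ has a nondegenerate local maximum $\rho_*$ near $\rho_0$.

With $Y=e^{2t}/\rho^2$ we have $h=s^{-2}(-1-Y+KFY^\theta)$. This has a nondegenerate maximum in $Y$, equal to
$$\hat h=s^{-2}(\kappa E-1),\qquad E=F^{1/(1-\theta)},\quad \kappa=(1-\theta)(\theta^\theta K)^{1/(1-\theta)}.$$
Choose $K$ so that $\kappa(E-sE_s/2)=1$ at $(s_*,\rho_*)$. At this point $\hat h_s=\hat h_\rho=0$, $\hat h_{\rho\rho}<0$ and $\hat h=\kappa E_s/(2s)<0$. We obtain a critical point of $h$ with negative value and with negative definite Hessian in $(t,\rho)$. Finally, $\Delta G=G$ away from the pole, so at the critical point
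$$s^3\partial_s^2h=\partial_s(s^3\partial_sh)=Ke^{\alpha t}s^3(1+\rho^2)\,\mathcal G>0 .$$
\end{proof}

\begin{lemma}\label{geoB}
In case (B) let $w=(w_0,\zeta_0)\in\R\times\R^{n-4}$. There is $K>0$ such that
$$h=e^{w_0}h^0+\frac{w_0}{n-2}+t$$
has a critical point as in $(H_1)$, with $s_*<1/4$, $\rho_*<1$ and $\zeta=\zeta_0=0$.
\end{lemma}

\begin{proof}
The function $F=s^{n-2}\rho^\alpha\mathcal G$ equals
$$c_n\rho^\alpha\Big[(1+\rho^2+|\zeta-\zeta_0|^2)^{\frac{2-n}2}-s^{n-2}\big(1-2s^2\zeta_0\cdot\zeta+s^4(1+|\zeta_0|^2)|y|^2\big)^{\frac{2-n}2}\Big].$$
It is smooth up to $s=0$ and even in $(\zeta,\zeta_0)$. In terms of $X_0=e^{w_0}s^{2-n}$ and $X_1=e^{w_0+(n-2)t}(s\rho)^{2-n}$,
$$h=-X_0-X_1+KFX_0^{1-\theta}X_1^\theta+\frac{\log X_1}{n-2}+\log(s\rho).$$
Put $E=F^{1/\theta}$, $\kappa=\theta((1-\theta)^{1-\theta}K)^{1/\theta}$ and $Q=1-\kappa E$. Where $Q>0$, we can maximize $h$ first in $X_0$ and then in $X_1$. Both maxima are nondegenerate, and the result is
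$$\hat h=\log(s\rho)-\frac{\log Q}{n-2}+\hbox{const}.$$

Take $\zeta=\zeta_0=0$ and $s>0$ small. Then $sE_s$ is negative and $O(s^{n-2})$. By the implicit function theorem there is $\rho$ near $\rho_0$ with $\rho E_\rho=sE_s$. Choose $K$ so that $\kappa(E-sE_s/(n-2))=1$ at this point. Then $Q=-\kappa sE_s/(n-2)$ is positive and $O(s^{n-2})$, and the point is critical for $\hat h$. For small $s$ we have there
$$\hat h_{\rho\rho}=\frac{n-3}{\rho^2}+\frac{\kappa E_{\rho\rho}}{(n-2)Q}<0.$$
The mixed derivatives in $\rho$ and $(\zeta,\zeta_0)$ vanish. The Hessian in $(\zeta,\zeta_0)$ is a positive multiple of that of $F$, which has the form
$$-a_1|\zeta-\zeta_0|^2-a_2s^n\,\zeta\cdot\zeta_0+O(s^{n+2})(|\zeta|^2+|\zeta_0|^2),\qquad a_1,a_2\asymp1.$$
Since $4\zeta\cdot\zeta_0=|\zeta+\zeta_0|^2-|\zeta-\zeta_0|^2$, this is negative definite for small $s$. Hence the Hessian of $h$ in $(w,z)$ is negative definite.

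Finally, for fixed $w_0,t,\rho$ and $\zeta=\zeta_0=0$,
$$s^{n-1}\partial_sh=\hbox{const}+a_3s^{n+2}(1+s^4\rho^2)^{-n/2},\qquad a_3>0.$$
The right-hand side has a positive derivative for small $s$, so $\partial_s^2h>0$ at the critical point.
\end{proof}

\subsection{The Whole Space}

\begin{proof}[Proof of Theorem \ref{main}]
We first compare the values of $J$ and $\Psi$. An admissible $\xi$ remains admissible when all the $\delta_i$ are multiplied by a common factor in $(0,1]$. By Theorem \ref{red} (iii), $J-\Psi$ has a limit $J_0(\xi)$ as this factor tends to zero, and its gradient in $\xi$ tends to zero locally uniformly. So $J_0$ is locally constant, and
\be\label{values}
|J-J_0-\Psi|\le CNd^{2+\sigma}.
\ee

By Lemmas \ref{expansion} and \ref{geoW}, Theorem \ref{box} applies to $\Phi_k=\Psi_0/X$. We take $r$ so small that $2h_*\le\tilde\Phi\le h_*/2<0$ on $D\times T$. With $\Lambda=8\pi^2\Lambda_k\asymp k^2$, we have
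$$\Psi=X\Big(\Phi_k+\frac1\Lambda\log\frac{c_*}\delta+\mathcal R\Big),\qquad \mathcal R=\frac1{8\pi^2\Lambda_mM}\sum_ie^{2t_i}\log\frac{c_*}{\eta e^{t_i}\delta}.$$
We replace the variable $\delta$ by $\lambda\in[1/4,1]$, where
$$\delta=c_*\exp\big(\Lambda\tilde\Phi(P,\nu)-\lambda\big).$$
Then $d=\delta$ and $\log(1/\delta)\asymp k^2$. On the other hand, $N$, $1/\eta$ and the inverse distances between centres are bounded by a power of $k$. So these configurations are admissible for large $k$. In the new variables,
$$\Psi=C_k\,e^{2\Lambda\tilde\Phi-2\lambda}(\lambda+\Lambda\mathcal R),\qquad |\mathcal R|+|\partial_\nu\mathcal R|\le Ck^2/m^2,$$
with $C_k=kc_*^2/(8\pi^2)$. By \eqref{values} and Theorem \ref{red} (iii), the quotient $(J-J_0-\Psi)/\Psi$ and its derivative in $\nu$ are $O(k^C\delta^\sigma)$, which is exponentially small. Therefore
$$I:=\frac1{2\Lambda}\log\frac{J-J_0}{C_k}=\tilde\Phi(P,\nu)+\frac{\log\lambda-2\lambda}{2\Lambda}+\mathcal R_1,$$
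where $|\mathcal R_1|+|\partial_\nu\mathcal R_1|\le Ck^2/m^2$. This is $o(1/M)$, because $m\ge k^3$ and $M=o(m)$.

The function $\log\lambda-2\lambda$ has a strict maximum at $\lambda=1/2$, and $1/M=o(1/\Lambda)$ by \eqref{sizes}. Hence \eqref{margins} shows that, for large $k$, $I$ satisfies the hypotheses of Lemma \ref{link}, with the compact set $D\times[1/4,1]$ and the point $(P_0,1/2)$. So $J$ has a critical point. By Theorem \ref{red} (ii), we get a sign-changing, exponentially decaying solution with $\int|v|^p>NS/2$. Since $N\to\infty$, this proves (i).

For each fixed large $k$, the hypotheses of Lemma \ref{link} are strict inequalities on a compact set. By Theorem \ref{red} (iv), they remain true with $J'$ in place of $J$. Taking $j$ values of $k$ for which the intervals $(NS/2,2NS)$ are disjoint, we obtain (ii).
\end{proof}

\subsection{The Ball}

\begin{proof}[Proof of Theorem \ref{ball}]
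We replace $\delta$ by the variable $w_0$ defined by $X=c_*\eps Mm\,e^{w_0}$. Then
$$\frac{\Psi}{c_*\eps Mm}=e^{w_0}\frac{\Psi_0}X+\Big(1+\frac k{Mm}\Big)\frac{w_0}{n-2}+\frac1M\sum_it_i+\hbox{const}.$$
Let $\Phi_k$ be the right-hand side without the constant; it does not depend on $\eps$. By Lemma \ref{expansion} it has the form \eqref{meanfield}, and its limit function is the one in Lemma \ref{geoB}. Thus Theorem \ref{box} applies.

Fix a large $k$, and a small neighbourhood of $D\times T$ which is a finite union of balls. On it $d\asymp\eps^{1/(n-2)}$, so the configurations are admissible for small $\eps$. By Theorem \ref{red} (iii), the gradient of $J/(c_*\eps Mm)-\tilde\Phi$ tends to zero uniformly as $\eps\to0$. After subtracting a locally constant function, $J/(c_*\eps Mm)$ therefore converges to $\tilde\Phi$ in $C^1$. By \eqref{margins} and Lemma \ref{link}, $J$ has a critical point for all small $\eps>0$. This gives a sign-changing solution of \eqref{dirichlet} with $\int|v|^p\in(NS/2,2NS)$. Using $j$ values of $k$ for which these intervals are disjoint, we complete the proof.
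\end{proof}

\end{document}
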